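\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{times}
\usepackage{url}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\qed}{\hspace*{\fill}\rule{0.6em}{0.6em}}
\newcommand{\expect}{\mathbf{E}}
\newcommand{\last}{\mathrm{last}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proof}{\noindent{\bf Proof:}}{\qed\par\medskip}
\newenvironment{proofof}[1]{\noindent{\bf Proof of #1:}}{\qed\par\medskip}

\begin{document}

\title{\Large Perfect Matchings via Disjoint Trails in Regular Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We revisit the theorem of Goel, Kapralov and Khanna that a perfect matching
  in a $d$-regular bipartite graph on $2n$ nodes can be found in $O(n\log n)$
  expected time. Their proof computes a hitting time of a Markov chain from its
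  stationary distribution.

  We give a proof by counting. If $k$ nodes on each side are unmatched, then
  the $nd$ edges contain $kd$ disjoint trails, each of which yields an
  augmenting path. The average trail therefore has length at most $n/k$, and a
  random trail can be followed by always taking a random unused edge. We also
  obtain the $O(n\log n)$ bound with high probability, using only Markov's
  inequality and a union bound.
\end{abstract}

\section{Introduction}

Let $G=(P,Q,E)$ be a bipartite graph in which every vertex has degree $d\ge 1$.
Parallel edges are allowed. We write $n=|P|=|Q|$ and $m=|E|=nd$. Given a
matching $M$, we call a vertex {\em free} if $M$ does not cover it. A path $p$
between two free vertices is {\em augmenting} if every second edge of it
belongs to $M$. In that case $M\Delta p$ is a matching that covers the two ends
of $p$ along with everything covered by $M$.

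K\"onig~\cite{konig} proved in 1916 that $G$ has a perfect matching. The
Hopcroft--Karp algorithm~\cite{hk} finds one in time $O(m\sqrt n)$ without
using regularity. Gabow and Kariv~\cite{gk} obtained time $O(m)$ for $d$ a
power of $2$ by means of Euler partitions~\cite{gabow}, and Cole, Ost and
Schirra~\cite{cos} reached $O(m)$ for all $d$. Goel, Kapralov and Khanna then
used sampling to obtain $\tilde O(n^{1.75})$~\cite{gkk1} and
$\tilde O(n^{1.5})$~\cite{gkk2}, and finally a random walk to obtain
$O(n\log n)$~\cite{gkk}. More recently, Dani and Hayes~\cite{dh} adapted the
walk to find nearly perfect matchings in regular graphs that are not bipartite.

The key fact in~\cite{gkk} is that, with $k$ free vertices on each side, the
walk finds an augmenting path in $O(n/k)$ expected steps. To prove it, the
authors contract the matching, attach a source and a sink, and identify the two
to get a balanced directed graph. They then apply the theorem that the mean
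return time to a state is the inverse of its stationary probability (Kac's
formula~\cite{kac}). One can work instead with the expected number of visits to
each vertex (see the exposition~\cite{lidicky}). There is also a folklore
argument that sums the first-step equations for the expected hitting times and
cancels terms, once these are known to be finite. All three are calculations
about a Markov chain.

We work in the model of~\cite{gkk}. Each vertex has an array that lists its $d$
neighbors in arbitrary order, and accessing a cell or drawing a uniformly
random index takes constant time.

\subsection{Our Results and Techniques}

We give a new proof of the main theorem of~\cite{gkk}.

\begin{theorem}\label{thm:main}
  Given the adjacency arrays of a $d$-regular bipartite graph on $2n$ vertices,
  a perfect matching can be found in $O(n\log n)$ expected time.
\end{theorem}

As in~\cite{gkk}, we augment $n$ times, each time starting from a random free
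vertex. The difference is in how the bound $n/k$ arises. Pair the $d$ edges at
one end of each matching edge with the $d$ edges at its other end. This strings
edges together into disjoint trails, one for each of the $kd$ edges at the free
vertices of $P$. There are only $nd$ edges, so the average length of a trail is
at most $n/k$. If the pairing is random, then following a trail just means
taking a random unused edge at every step.

This argument needs no Markov chain theory and no system of equations.
Termination is automatic, since no edge is drawn twice. The price is one swap in
an adjacency array per step, and Remark~\ref{rem:readonly} shows that even this
can be dropped.

The bound is also proved in~\cite{gkk} to hold with high probability. There each
walk is truncated at a length that depends on $k$, the running times are
compared with exponential random variables, and a moment generating function is
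estimated. We replace this by the observation that trying a uniformly random
vertex of $P$, free or not, costs at most one step in expectation.

\begin{theorem}\label{thm:whp}
  In the same setting, there is an algorithm that, for every integer $r\ge1$,
  finds a perfect matching within time $O(rn)$ with probability at least
  $1-n2^{-r}$.
\end{theorem}

For a constant $c>0$, taking $r=\lceil (c+1)\log_2 n\rceil$ gives time
$O(n\log n)$ with probability at least $1-n^{-c}$.

Our proofs are self-contained, but their ingredients are classical. Pairing up
edges to form trails is the idea behind Euler partitions~\cite{gabow}. Hopcroft
and Karp~\cite{hk} average over disjoint augmenting paths to show that a short
one exists; their paths come from an unknown maximum matching, while our trails
can be sampled. Counting along the disjoint orbits of an injective map is also
the combinatorial idea underlying Kac's formula. We use the principle of
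deferred decisions~\cite{mr}, the Fisher--Yates shuffle~\cite{knuth}, and
Wilson's way of erasing loops by remembering last exits~\cite{wilson}. To our
knowledge, the trail argument has not been used for Theorem~\ref{thm:main}
before.

\subsection{Organization}

Section~\ref{sec:main} contains the whole proof of Theorem~\ref{thm:main}.
Section~\ref{sec:whp} deduces Theorem~\ref{thm:whp}.

\section{Matchings in $d$-Regular Bipartite Graphs}\label{sec:main}

We first count the trails and show how to follow a random one. We then state
the algorithm and add up its cost. Throughout, $M$ is a matching that leaves
$k\ge1$ vertices of $P$ free, and $M(v)\in P$ denotes the partner of a matched
vertex $v\in Q$.

\subsection{The Trails}

For each matched $v\in Q$, choose a bijection from the $d$ edges at $v$ to the
$d$ edges at $M(v)$; the matching edge itself belongs to both sets. Together
these form a bijection $\sigma$ from the edges whose end in $Q$ is matched to
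the edges whose end in $P$ is matched. We call $\sigma$ a {\em pairing}. Each of
the $kd$ edges $e$ at the free vertices of $P$ starts a {\em trail}
\[
  e,\ \sigma(e),\ \sigma(\sigma(e)),\ \ldots,
\]
which continues until it reaches an edge whose end in $Q$ is free. The
{\em length} of the trail is its number of terms.

\begin{lemma}\label{lm:count}
  For every pairing, no trail repeats an edge, and the average length of the
  $kd$ trails is at most $n/k$.
\end{lemma}
\begin{proof}
  Since $\sigma$ is injective, the arrows $e\to\sigma(e)$ partition the set $E$
  into directed paths and cycles. No arrow enters an edge at a free vertex of
  $P$, so each such edge begins its own path, and this path is its trail. Hence
  the $kd$ trails have total length at most $|E|=nd$.
\end{proof}

The algorithm never builds a pairing. It uses the following subroutine WALK$(s)$,
where $s\in P$ is free.
\begin{enumerate}
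\item Set $u:=s$. All edges are initially unused.
\item Draw a uniformly random unused edge $(u,v)$ at $u$. Mark it used, and set
  $\last(u):=v$.
\item If $v$ is free, stop. Otherwise set $u:=M(v)$ and go to 2.
\end{enumerate}
We call each draw a {\em step}. Moving from $v$ to $M(v)$ does not mark any edge.

\begin{lemma}\label{lm:walk}
  WALK$(s)$ always reaches a free vertex of $Q$. If $s$ is a uniformly random
  free vertex of $P$, then the expected number of steps is at most $n/k$.
\end{lemma}
\begin{proof}
  Choose the bijections that make up $\sigma$ independently and uniformly at
  random. Follow the trail of a uniformly random edge at $s$, revealing each
  value of $\sigma$ only when it is needed. Suppose that the trail has reached
  an edge $e$ whose end $v\in Q$ is matched. Since $e$ has not occurred before,
  $\sigma(e)$ is still hidden. Given the past, it is uniform among the edges at
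  $M(v)$ not yet revealed as values of $\sigma$, and these are the edges at
  $M(v)$ that the trail has not used. This is exactly the rule of WALK$(s)$, so
  the walk is distributed as the trail. In particular, it ends at a free vertex
  of $Q$.

  If $s$ is uniform, then the first edge is uniform among the $kd$ starting
  edges and independent of $\sigma$. The bound now follows from
  Lemma~\ref{lm:count}.
\end{proof}

\subsection{The Algorithm}

\begin{description}
\item[Input:] The adjacency arrays of a $d$-regular bipartite graph $G=(P,Q,E)$.
\item[Output:] A perfect matching $M$.
\item[1.] Set $M:=\emptyset$, and perform lines 2 and 3 a total of $n$ times.
\item[2.] Pick a uniformly random free vertex $s\in P$.
\item[3.] Run WALK$(s)$. Form $p$ by starting at $s$ and repeatedly moving
  $u\to\last(u)\to M(\last(u))$, until a free vertex of $Q$ is reached. Set
  $M:=M\Delta p$.
\end{description}

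\begin{lemma}\label{lm:path}
  If the walk takes $T$ steps, then $p$ is an augmenting path with fewer than
  $2T$ edges.
\end{lemma}
\begin{proof}
  Consider the last step taken from a visited vertex $u\in P$. If it is the
  final step of the walk, then $\last(u)$ is free. Otherwise the next step is
  taken from $u'=M(\last(u))$, so the last step from $u'$ comes later than the
  last step from $u$. These times thus increase strictly along $p$. Hence $p$
  reaches a free vertex of $Q$ after at most $T$ vertices of $P$, all distinct.
  Its other vertices in $Q$ are distinct because their partners are, and every
  second edge is in $M$ by construction.
\end{proof}

\subsection{Time Complexity}

\begin{proofof}{Theorem~\ref{thm:main}}
  By Lemmas~\ref{lm:walk} and~\ref{lm:path}, each iteration enlarges $M$ by one
  edge, so the output is a perfect matching.

  To draw unused edges, keep the used edges at $u$ in the first $j(u)$ cells of
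  its array, where initially $j(u)=0$. A step swaps a uniformly random one of the
  remaining cells into position $j(u)+1$ and increments $j(u)$. After the walk we
  reset the counters of the visited vertices; the order in which the arrays are
  left does not matter. The vertices $s$ are drawn in the same way from an array
  holding $P$. Thus, after $O(n)$ initialization, an iteration with $T$ steps
  takes time $O(T)$. By Lemma~\ref{lm:walk}, the expected total number of steps
  is at most
  \[
    \sum_{k=1}^{n}\frac nk\ \le\ n(1+\ln n),
  \]
  which proves the theorem.
\end{proofof}

\begin{remark}\label{rem:readonly}\rm
  If the input is read-only, one can omit the marks and draw from all $d$ edges
  at every step. This is the walk of~\cite{gkk}, except that drawing the matching
  edge leaves it in place. Our count bounds its length $T'$ too. Replace each
  edge of $G$ by $c$ parallel copies, which changes neither $n$ nor $k$, and run
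  WALK on this graph. During the first $b$ steps, at most $b$ of the $cd$ edges at
  any vertex are marked. So for fixed $b$ and $c\to\infty$, the vertex sequence
  of the first $b$ steps converges in distribution to that of the walk without
  marks. Lemma~\ref{lm:walk} gives $\expect[\min(T',b)]\le n/k$ for every $b$,
  and hence $\expect[T']\le n/k$. Lemma~\ref{lm:path} does not depend on how
  edges are drawn. Theorem~\ref{thm:main}, and Theorem~\ref{thm:whp} by the proof
  below, therefore also hold with read-only arrays and $O(n)$ words of working
  memory.
\end{remark}

\section{A High Probability Bound}\label{sec:whp}

In a {\em trial}, we pick $s$ uniformly from all of $P$, and execute line 3 of
the algorithm if $s$ is free. Whatever the current matching is,
Lemma~\ref{lm:walk} bounds the expected number of steps in a trial by
$\frac kn\cdot\frac nk=1$; if no vertex is free, there are no steps.

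A {\em round} consists of $n$ trials, but is cut off if it is about to exceed
$8n$ steps in total. In that case we abandon the unfinished walk, reset its
counters, and keep the augmentations already made. A round thus takes $O(n)$ time
in the worst case. Starting from $M=\emptyset$, we run rounds until $M$ is
perfect.

\medskip
\begin{proofof}{Theorem~\ref{thm:whp}}
  Fix $u\in P$, condition on everything before a given round, and imagine running
  this round without the cutoff. It takes at most $n$ steps in expectation, so by
  Markov's inequality it exceeds $8n$ steps with probability at most $1/8$. It
  fails to pick $u$ with probability $(1-1/n)^n\le 1/e$. If neither event occurs,
  then the cutoff has no effect and $u$ is matched at the end of the round.

  Now $1/8+1/e<1/2$, and matched vertices stay matched. So $u$ is still free after
  $r$ rounds with probability at most $2^{-r}$. A union bound over the $n$
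  vertices of $P$ completes the proof.
\end{proofof}

\begin{remark}\rm
  The expected number of rounds is at most
  $\sum_{r\ge0}\min\{1,n2^{-r}\}\le\lceil\log_2 n\rceil+2$. This one algorithm
  therefore runs in time $O(n\log n)$ both in expectation and with high
  probability.
\end{remark}

\end{document}
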